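\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\exsp}{\mathrm{ex_{sp}}}
\newcommand{\Exsp}{\mathrm{Ex_{sp}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\T}{\mathrm{T}}

\title{On the gap between spectral extremal problems and Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a graph with chromatic number $r+1\ge 3$, and write $\ex(n,F)=e(T_{n,r})+s(n)$. Wang, Kang and Xue proved that if $s(n)=O(1)$, then for large $n$ every $F$-free graph $G$ of maximum spectral radius has $\ex(n,F)$ edges. The known extensions of their theorem require $s(n)=O(n)$. In this paper we compare the two extremal problems for every $F$. If $s(n)=O(n^{\alpha})$ with $\alpha<3/2$, then $\lambda(G)=2\ex(n,F)/n+O(1)$ and $e(G)=\ex(n,F)-O(n)$. For $\alpha>3/2$ the errors are $O(n^{2\alpha-3})$ and $O(n^{2\alpha-2})$, and both orders are attained. We also prove a converse. If $s(n)$ is superlinear and this surplus cannot be shared among all $r$ classes, then for a set of $n$ of positive upper density every such $G$ falls short of $\ex(n,F)$ by $\Omega(s(n)^2/n^2)$ edges. This applies to all complete multipartite graphs with no class of size one, although their Tur\'an exponents are in general unknown. All results hold for finite families.
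\end{abstract}

{\bf Key words:} Spectral radius; Spectral extremal graph; Tur\'an number; Decomposition family.

\section{Introduction}

Let $\F$ be a finite family of graphs. A graph is {\sl $\F$-free} if it has no subgraph isomorphic to a member of $\F$. We write $\ex(n,\F)$ for the largest number of edges in an $\F$-free graph of order $n$, and $\Ex(n,\F)$ for the set of graphs attaining it. Throughout the paper
$$r+1=\min\{\chi(F)\mid F\in\F\}\ge 3,$$
so the $r$-partite Tur\'an graph $T_{n,r}$ is $\F$-free. By the theorem of Erd\H{o}s, Stone and Simonovits \cite{ES46,ES66}, the {\sl surplus}
$$s(n)=\ex(n,\F)-e(T_{n,r})$$
is $o(n^2)$. Its order is governed by the {\sl decomposition family} $\M$ of Simonovits \cite{Sim74}. We take $\M$ to consist of all graphs obtained from a member of $\F$ by deleting $r-1$ independent sets, possibly empty, and then all isolated vertices. If $\M$ contains a forest, then $s(n)=O(n)$. Otherwise $s(n)\ge n^{1+c}$ for some $c>0$ and all large $n$ (see \cite{Sim68,FS13}, or Lemmas \ref{h} and \ref{Q} below).

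In the spectral version of the problem, the number of edges is replaced by the spectral radius $\lambda(G)$ of the adjacency matrix. We denote the maximum by $\exsp(n,\F)$ and the set of maximizers by $\Exsp(n,\F)$. Since the spectral radius is at least the average degree, every $G\in\Exsp(n,\F)$ satisfies
\begin{equation}\label{chain}
e(G)\le \ex(n,\F)\le \frac n2\,\lambda(G).
\end{equation}
Nikiforov \cite{NikESB,NikStab} showed that these three quantities agree up to $o(n^2)$. The family $\F$ is called {\sl spectral-consistent} if $\Exsp(n,\F)\subseteq\Ex(n,\F)$ for all large $n$, that is, if the first inequality in \eqref{chain} is eventually always an equality. Wang, Kang and Xue \cite{WKX} proved that a graph with $s(n)=O(1)$ is spectral-consistent, as Cioab\u{a}, Desai and Tait \cite{CDT} had conjectured. This led to the following problem.

\begin{problem}[Liu and Ning \cite{LN}]\label{prob}
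Which graphs are spectral-consistent?
\end{problem}

Fang, Tait and Zhai \cite{FTZ} proved consistency for finite families with $s(n)<\lfloor n/2r\rfloor$, and Byrne \cite{Byrne} found the best coefficient of $n$ in such a condition for $r\ge3$. Zhang \cite{Zhang} described the spectral extremal graphs for classes of families in which $\M$ contains a linear forest. Fang, Goryainov, Krotov, Lin and Zhai \cite{FGKLZ} gave a criterion for consistency when $\M$ contains a matching. On the negative side, large odd wheels are not spectral-consistent \cite{CDT}, and further examples appear in \cite{Byrne}. In all of these results $s(n)=O(n)$. To our knowledge there is no comparable result for superlinear surplus, where the Tur\'an problem contains a degenerate extremal problem and the extremal graphs are usually unknown.

Our first theorem bounds both gaps in \eqref{chain} for every family, in terms of the Tur\'an number alone.

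\begin{theorem}\label{upper}
Let $\F$ be a finite family with minimum chromatic number $r+1\ge3$, and let $G\in\Exsp(n,\F)$. Then
$$\frac n2\,\lambda(G)-e(G)=O\Big(n+n\sum_{k=1}^{n}\frac{s(k)^2}{k^4}\Big).$$
Moreover, the left side is $O(1)$ if $\M$ contains a star, and it is $o(s(n))$ if $\M$ contains no forest.
\end{theorem}

\begin{corollary}\label{power}
Let $G\in\Exsp(n,\F)$. If $s(n)=O(n^{\alpha})$, then
$$\lambda(G)=\frac{2\ex(n,\F)}{n}+O(R),\qquad e(G)=\ex(n,\F)-O(nR),\qquad\text{where }
R=\begin{cases}1,&\alpha<3/2,\\ \log n,&\alpha=3/2,\\ n^{2\alpha-3},&\alpha>3/2.\end{cases}$$
If $\M$ contains no forest, then $\exsp(n,\F)=(1-\frac1r)n+(2+o(1))\frac{s(n)}n$.
\end{corollary}

Thus, for superlinear surplus, finding the second term asymptotically is the same task in the two problems. Our second theorem shows that the extremal graphs nevertheless differ. Write $\vee$ for the join, and put
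$$\tau(n)=\max\Big\{\min_{i\in[r]}e(G_i)\ \Big|\ G_1\vee\cdots\vee G_r\text{ is $\F$-free and each $G_i$ has at most $n$ vertices}\Big\}.$$
The condition $\tau(n)=o(s(n))$ says that no $\F$-free join has a positive fraction of the surplus in each of its $r$ factors. It is often easy to check. Indeed, if $H_1,\ldots,H_r$ have no isolated vertices and $H_1\vee\cdots\vee H_r$ contains a member of $\F$, then
\begin{equation}\label{taubound}
\tau(n)\le\max_{i\in[r]}\ex(n,H_i).
\end{equation}

\begin{theorem}\label{lower}
Let $\F$ be a finite family with minimum chromatic number $r+1\ge3$. Suppose that $\M$ contains no forest and that $\tau(n)=o(s(n))$. Then there are $c>0$ and sets $A,B\subseteq\mathbb N$ of positive upper density such that

(1) $\exsp(n,\F)\ge \dfrac{2\ex(n,\F)}n+c\,\dfrac{s(n)^2}{n^3}$ for all $n\in A$;

(2) $e(G)\le \ex(n,\F)-c\,\dfrac{s(n)^2}{n^2}$ for all $n\in B$ and all $G\in\Exsp(n,\F)$.

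\noindent In particular, $\Exsp(n,\F)\cap\Ex(n,\F)=\varnothing$ for $n\in B$. If $\limsup_{n\to\infty}\frac{\log s(n)}{\log n}>\frac32$, then $A$ and $B$ can be chosen so that (1) and (2) are tight up to the value of $c$.
\end{theorem}

No regularity of $s(n)$ is assumed, and nothing needs to be known about the extremal graphs for $\M$. We give two applications to Problem \ref{prob}. The first is a converse to the theorems of \cite{WKX,FTZ,Byrne}.

\begin{corollary}\label{forests}
Let $\chi(F)=r+1\ge3$, and suppose that $V(F)$ can be partitioned into $r$ sets each inducing a forest; for example, let $F$ be $(2r-1)$-degenerate. If $F$ is spectral-consistent, then $\ex(n,F)=e(T_{n,r})+O(n)$. For $k\ge2$ and $m\ge2k+2$, the $k$th power $C_m^k$ of a cycle is spectral-consistent if and only if $k+1$ does not divide $m$.
\end{corollary}

The ``if'' part of the last statement is due to Zhang \cite{Zhang}.

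\begin{corollary}\label{multi}
Let $F=K_{r+1}(k_1,\ldots,k_{r+1})$ with $r\ge2$ and $k_1\le\cdots\le k_{r+1}$, and let $G\in\Exsp(n,F)$.

(1) If $k_1=1$, then $\ex(n,F)-e(G)=O(1)$.

(2) If $k_1\ge2$, then $\ex(n,F)-e(G)=\Omega(n)$ on a set of $n$ of positive upper density.

(3) The difference $\ex(n,F)-e(G)$ is $O(n)$ for $K_3(2,2,2)$ and $O(n^{4/3})$ for $K_3(3,3,3)$. For $K_3(3,3,3)$ we also have $\lambda(G)-2\ex(n,F)/n=O(n^{1/3})$. Each of these three orders is attained on a set of $n$ of positive upper density.
\end{corollary}

The loss of $O(n)$ edges in Corollary \ref{power} cannot be avoided even for $\alpha=1$.

\begin{proposition}\label{example}
Let $\F=\{K_3(1,3,3)\cup K_3,\ P_4\vee\overline{K_5},\ K_3\vee\overline{K_5}\}$, where the union is disjoint and $P_4$ has four vertices. Then $s(n)=O(n)$, and every $G\in\Exsp(n,\F)$ has $e(G)\le\ex(n,\F)-n/6+O(1)$.
\end{proposition}

These results do not settle Problem \ref{prob} completely. For example, the join of two $C_4$-free graphs contains no $2C_4\vee\overline{K_3}$, so for this graph both $\tau(n)$ and $s(n)$ have order $n^{3/2}$, and Theorem \ref{lower} does not apply. We also do not know whether Corollary \ref{power} is sharp for $1<\alpha<3/2$, or whether the logarithm at $\alpha=3/2$ is needed.

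\section{Notation and Preliminaries}

This section fixes the notation and collects the tools used later.

For a graph $G$, a vertex $v$ and a set $U\subseteq V(G)$, we write $N(v)$ for the neighborhood of $v$, $d(v)=|N(v)|$, $d_U(v)=|N(v)\cap U|$ and $e(U)=e(G[U])$. For a vector $\x$ indexed by $V(G)$, put $x(U)=\sum_{u\in U}x_u$. The complete $r$-partite graph with all classes of size $t$ is $K_r(t)$. We set
$$t=\max\{|V(F)|\mid F\in\F\},\qquad \pi=1-\frac1r,$$
so that $e(T_{n,r})=\pi n^2/2+O(1)$. Implied constants depend only on $\F$ unless we say otherwise, and all estimates are uniform in the extremal graph and in its vertices.

If $A(G)$ is the adjacency matrix and $\mathbf y\neq\mathbf 0$, then
\begin{equation}\label{Rayleigh}
\mathbf y^{\T}A(G)\mathbf y\le\lambda(G)\,\mathbf y^{\T}\mathbf y,
\end{equation}
with equality only if $A(G)\mathbf y=\lambda(G)\mathbf y$. We also use Hofmeister's inequality \cite{Hof}: if $G$ has order $n$ and average degree $\bar d$, then
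\begin{equation}\label{Hof}
\lambda(G)^2\ge\frac1n\sum_v d(v)^2=\bar d^{\,2}+\frac1n\sum_v(d(v)-\bar d)^2.
\end{equation}
We need the spectral stability theorem in the following form (see also \cite{WKX}).

\begin{lemma}[Nikiforov \cite{NikStab}]\label{stab}
Let $\chi(F)=r+1\ge3$ and $\varepsilon>0$. There are $\delta>0$ and $n_0$ such that every $F$-free graph $G$ of order $n\ge n_0$ with $\lambda(G)\ge(\pi-\delta)n$ differs from a copy of $T_{n,r}$ in at most $\varepsilon n^2$ pairs.
\end{lemma}

The following bounds are classical; see \cite{FS13} for a survey.

\begin{lemma}[\cite{KST,Erd59,Brown,ESp,BK}]\label{bip}
(1) $\ex(n,K_{k,l})=O(n^{2-1/k})$ for fixed $k,l\ge1$.

(2) For every $t$ there is $c>0$ such that, for large $n$, some graph of order $n$ has at least $n^{1+c}$ edges and no cycle of length at most $t$.

(3) $\ex(n,K_{k,k})$ is $\Omega(n^{2-1/k})$ for $k\in\{2,3\}$, is $\Omega(n^{2-2/(k+1)})$ for all $k\ge2$, and is $\Omega\big(n^{2-2/(k+1)}(\log n)^{1/(k^2-1)}\big)$ for $k\ge5$.
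\end{lemma}

Put $h(n)=\ex(n,\M)+n$. Part (4) of the next lemma is a standard averaging estimate. A version of it appears in Xu \cite{Xu}, and the resulting change of behavior of degree squares at the exponent $3/2$ was studied by Gao, Liu, Ma and Pikhurko \cite{GLMP}.

\begin{lemma}\label{h}
(1) $h(k)\le h(m)\le2(m/k)^2h(k)$ for $1\le k\le m$.

(2) $h(n)\le2r^2(s(n)+n)$ for all $n\geq 1$.

(3) $h(n)=O(n^{2-1/t})$. If $\M$ contains a forest, then $h(n)=O(n)$. Otherwise $h(n)\ge n^{1+c}$ for some $c>0$ and all large $n$.

(4) Let $1\le k\le n$. In an $\M$-free graph with at most $n$ vertices, any set of at most $k$ vertices has degree sum at most $18n\,h(k)/k$.
\end{lemma}

\begin{proof}
Every member of $\M$ has an edge and no isolated vertex, so $\ex(n,\M)$ is nondecreasing. Averaging over $k$-subsets gives $\ex(m,\M)/\binom m2\le\ex(k,\M)/\binom k2$ for $2\le k\le m$. This proves (1), the case $k=1$ being trivial.

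Placing an $\M$-free graph in a largest class of $T_{n,r}$ gives an $\F$-free graph. Hence $s(n)\ge\ex(\lceil n/r\rceil,\M)$, and (2) follows from (1).

The members of $\M$ have at most $t$ vertices, and one of them is bipartite. A graph of order $n$ with more than $tn$ edges contains every forest on at most $t$ vertices. So (3) follows from Lemma \ref{bip}.

For (4), let $U$ be the given set, and split the other vertices into at most $2n/k$ sets of size at most $k$. The degree sum of $U$ is at most $2h(k)+(2n/k)h(2k)\le18n\,h(k)/k$.
\end{proof}

\section{Proof of Theorem \ref{upper}}

We treat the two extremal problems together. In this section $n$ is large, and $(G,\x)$ is a pair of one of the following two kinds:
\begin{itemize}
\item $G\in\Ex(n,\F)$ and $\x$ is the all-ones vector;
\item $G\in\Exsp(n,\F)$ and $\x$ is a nonnegative eigenvector for $\lambda(G)$ with largest entry $1$.
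\end{itemize}
Put $V=V(G)$, $\lambda=\lambda(G)$, $S=x(V)$ and $\bar x=S/n$.

The proof runs as follows. We first use vertex replacement and stability to partition all but boundedly many vertices into $r$ classes that induce $\M$-free graphs. We then show that the degree and the eigenvector entry of a vertex deviate from their averages by amounts controlled by the degrees inside the classes. Finally, $\lambda-2e(G)/n$ is a sum of products of these two deviations, so it is quadratic in the inner degrees. Lemmas \ref{mindeg} and \ref{partition} are known in substance, from \cite{Sim68} for edges and from \cite{Zhang} for the spectral radius; we include a short common proof.

Call $Y\subseteq V$ {\sl safe} if any at most $t$ vertices of $Y$ have at least $t$ common neighbors in $G$.

\begin{lemma}\label{safe}
Let $Y$ be safe. Adding to $G$ a new vertex with neighborhood $Y$ gives an $\F$-free graph, and $x(N(v))\ge x(Y)-1$ for every $v\in V$.
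\end{lemma}

\begin{proof}
Suppose that a copy of $F\in\F$ uses the new vertex. Its neighbors in this copy have a common neighbor in $G$ outside the copy, which can take its place. This gives $F\subseteq G$, a contradiction.

It follows that the graph $G'$ obtained from $G$ by changing the neighborhood of $v$ to $Y\setminus\{v\}$ is $\F$-free. Suppose that $x(N(v))<x(Y\setminus\{v\})$. For a pair of the first kind, $e(G')>e(G)$, which is impossible. For a pair of the second kind, $\x^{\T}A(G')\x\ge\lambda\x^{\T}\x$ and $\lambda(G')\le\lambda$, so $A(G')\x=\lambda\x$ by \eqref{Rayleigh}. But the $v$th entry of $A(G')\x$ is larger than $x(N(v))=\lambda x_v$, a contradiction.
\end{proof}

In both cases $\lambda\ge2e(T_{n,r})/n$. By Lemma \ref{stab}, there are $\varepsilon_n\to0$ and a balanced partition $V=U_1\cup\cdots\cup U_r$ such that $G$ differs from the complete $r$-partite graph with these classes in at most $\varepsilon_n^2n^2$ pairs. Let $Z$ be the set of vertices lying in more than $\varepsilon_nn$ of these pairs. Then $|Z|\le2\varepsilon_nn$. The difference of the two adjacency matrices has Frobenius norm $o(n)$, so $\lambda=(\pi+o(1))n$.

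\begin{lemma}\label{mindeg}
For every $v\in V$ we have $d(v)\ge(\pi-o(1))n$ and $x_v\ge1/4$.
\end{lemma}

\begin{proof}
Each set $V\setminus(U_i\cup Z)$ is safe, since $t$ of its vertices have at least $|U_i|-t\varepsilon_nn$ common neighbors in $U_i$. Averaging Lemma \ref{safe} over $i$ gives
$$x(N(v))\ge\pi\,x(V\setminus Z)-1\ge\pi S-o(n).$$
This proves the lemma for pairs of the first kind. For pairs of the second kind, dividing by $\lambda$ gives $x_v\ge\bar x-o(1)$. The eigenvalue equation at a vertex with entry $1$ gives $S\ge\lambda$. Hence $\bar x\ge1/2-o(1)$ and $x_v\ge1/4$. Since $\sum_u(x_u-\bar x)=0$, we also have $\sum_u|x_u-\bar x|=o(n)$. Therefore $\bar x\,d(v)\ge x(N(v))-o(n)\ge\pi\bar xn-o(n)$.
\end{proof}

\begin{lemma}\label{partition}
There is a partition $V=W\cup V_1\cup\cdots\cup V_r$ with $|W|=O(1)$ and $|V_i|=n/r+o(n)$ that has the following properties, where $Y_i=\bigcup_{j\ne i}V_j$.

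(1) The neighborhood of every vertex of $W$ contains $K_r(t)$.

(2) Any at most $rt$ vertices of $Y_i$ have at least $n/(2r)$ common neighbors in $V_i$. In particular, $Y_i$ is safe.

(3) Each $G[V_i]$ is $\M$-free.
\end{lemma}

\begin{proof}
Let $\eta=1/(8r^2t)$, and let $W$ be the set of vertices with at least $\eta n$ neighbors in every $U_i$. Consider sequences of $rt$ vertices whose $i$th block of $t$ terms lies in $U_i$. Only $o(n^{rt})$ of them have a repeated vertex or a nonadjacent pair in different blocks. So for each $w\in W$, at least $\frac12(\eta n)^{rt}$ of them lie in $N(w)$ and form a $K_r(t)$. This proves (1). If $|W|\ge2t\eta^{-rt}$, then one such sequence has $t$ common neighbors in $W$. Then $G$ contains $K_{r+1}(t)$ and hence a member of $\F$. Thus $|W|=O(1)$.

Put each $v\notin W$ into a class $V_i$ for which $d_{U_i}(v)<\eta n$. A vertex of $U_i\setminus Z$ must go to $V_i$, so $V_i$ and $U_i$ differ in $o(n)$ vertices. By Lemma \ref{mindeg}, the number of non-neighbors of $v\in V_i$ outside $V_i$ is
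$$n-|V_i|-d(v)+d_{V_i}(v)\le2\eta n.$$
Since $rt\cdot2\eta n=n/(4r)$, statement (2) follows.

Suppose that $G[V_i]$ contains a member of $\M$, and choose $t$ vertices of $V_i$ that include it. By (2) we can choose $t$ vertices from each of the other classes in turn, adjacent to all vertices chosen from earlier classes. The resulting subgraph contains a member of $\F$, a contradiction.
\end{proof}

For $v\in V_i$, let $a(v)=d_{V_i}(v)$, and let $b(v)$ be the number of non-neighbors of $v$ in $Y_i$. For $v\in W$ put $a(v)=n$. Define
$$D=\frac1n\sum_{v\in V}(1+a(v)),\qquad Q=\frac1n\sum_{v\in V}(1+a(v))^2.$$
The Cauchy--Schwarz inequality gives $D^2\le Q$, so
\begin{equation}\label{DQ}
\sum_{v\in V}(D+a(v))^2\le4nQ.
\end{equation}

\begin{lemma}\label{Q}
We have $s(n)+n=\Theta(h(n))$, $D=O(h(n)/n)$ and
\begin{equation}\label{Qsum}
Q=O\Big(n\sum_{k=1}^n\frac{h(k)^2}{k^4}\Big).
\end{equation}
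Moreover, $Q=O(1)$ if $\M$ contains a star, and $Q=o(s(n))$ if $\M$ contains no forest.
\end{lemma}

\begin{proof}
By Lemma \ref{partition}, $nD\le n+2r\,\ex(n,\M)+|W|n=O(h(n))$. Also $e(G)\le e(T_{n,r})+nD$. For $G\in\Ex(n,\F)$ this gives $s(n)=O(h(n))$, and the reverse estimate is Lemma \ref{h}(2).

By Lemma \ref{h}(4), the $k$th largest degree in $G[V_i]$ is at most $18n\,h(k)/k^2$. The set $W$ contributes $O(n)$ to $Q$, and $h(1)=1$. This proves \eqref{Qsum}.

If $\M$ contains a star, then $K_1\vee K_r(t)$ contains a member of $\F$. Hence $W=\varnothing$ and $a(v)<t$ for all $v$, so $Q=O(1)$.

Finally, suppose that $\M$ contains no forest, and fix $\delta>0$. Since $h(k)/k^2\to0$, the bound on the $k$th largest degree shows that at most $C_\delta$ vertices have $a(v)>\delta n$, where $C_\delta$ does not depend on $n$. Thus
$$Q\le4C_\delta n+(1+\delta n)D=O(\delta h(n))+o(h(n)).$$
As $\delta$ is arbitrary and $h(n)=\Theta(s(n))$, we get $Q=o(s(n))$.
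\end{proof}

\begin{lemma}\label{local}
For $i\in[r]$ and $v\in V_i$,
\begin{equation}\label{nbr}
b(v)=O(1+a(v)),\qquad x(N(v))=x(Y_i)+O(1+a(v)).
\end{equation}
Furthermore, $|V_i|=n/r+O(D)$, and every $v\in V$ satisfies
\begin{equation}\label{dev}
d(v)=\pi n+O(D+a(v)),\qquad x_v=\bar x+O\Big(\frac{D+a(v)}n\Big).
\end{equation}
\end{lemma}

\begin{proof}
All entries of $\x$ lie in $[1/4,1]$, and every $Y_j$ is safe. So for $v\in V_i$ and $j\in[r]$, Lemma \ref{safe} gives
\begin{equation}\label{sandwich}
x(Y_j)-1\le x(N(v))\le x(Y_i)+a(v)+|W|-\frac{b(v)}4.
\end{equation}
The case $j=i$ yields \eqref{nbr}.

Each class $V_i$ contains a vertex with $a(v)\le2rD$. Applying \eqref{sandwich} to it, we obtain $x(V_i)-x(V_j)=x(Y_j)-x(Y_i)\le O(D)$ for all $i,j$. Therefore
\begin{equation}\label{weights}
x(V_i)=\frac Sr+O(D),\qquad x(Y_i)=\pi S+O(D).
\end{equation}
It follows that $x(N(v))=\pi S+O(D+a(v))$ for every $v\in V$; for $v\in W$ this is trivial. For a pair of the second kind we get $x_v=\pi S/\lambda+O((D+a(v))/n)$, and averaging over $v$ gives $\bar x=\pi S/\lambda+O(D/n)$. This proves the estimate for $x_v$ in \eqref{dev}, which is obvious for a pair of the first kind.

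Summing this estimate over $V_i$ gives $x(V_i)=|V_i|\bar x+O(D)$. Comparison with \eqref{weights} shows that $|V_i|=n/r+O(D)$. The estimate for $d(v)$ is trivial for $v\in W$. For $v\in V_i$ it follows from $d(v)=|Y_i|-b(v)+a(v)+O(1)$.
\end{proof}

\noindent{\bfseries Proof of Theorem \ref{upper}.}
Let $(G,\x)$ be a pair of the second kind. Summing the eigenvalue equations gives $\lambda S=\sum_vd(v)x_v$. Since $\sum_v(x_v-\bar x)=0$, it follows from \eqref{dev} and \eqref{DQ} that
$$\Big(\lambda-\frac{2e(G)}n\Big)S=\sum_vd(v)(x_v-\bar x)=\sum_v(d(v)-\pi n)(x_v-\bar x)=O(Q).$$
As $S\ge n/4$, we conclude that
\begin{equation}\label{main}
\frac n2\,\lambda-e(G)=O(Q).
\end{equation}
The theorem now follows from Lemma \ref{Q}, Lemma \ref{h}(2) and the convergence of $\sum k^{-2}$. \qed

\medskip
Corollary \ref{power} is immediate from Theorem \ref{upper} and \eqref{chain}.

\section{Proof of Theorem \ref{lower}}

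In this section $\M$ contains no forest and $\tau(n)=o(s(n))$. We abbreviate $E(n)=\ex(n,\F)$ and $\Lambda(n)=\exsp(n,\F)$. By Lemmas \ref{h} and \ref{Q}, $s(n)=\Theta(h(n))$ and
$$\rho=\limsup_{n\to\infty}\frac{\log s(n)}{\log n}\in(1,2).$$
Fix $1<\rho_1<\rho<\rho_2<2$, with $\rho_1>3/2$ if $\rho>3/2$. Implied constants may now depend on $\rho_1$ and $\rho_2$.

The proof runs as follows. We first find intervals $[N,2N]$ on which $s(n)/n^2$ drops by a constant factor, and show that on these intervals one class of an extremal graph spans a negligible number of edges. Let $u$ be the amount by which a typical degree in this class falls below the spectral radius. Adding a vertex to the class shows that $u$ must be large on average, since otherwise $\Lambda(n)/n$ could not drop as much as it does. Deleting vertices from the class shows that $u$ cannot be too large when the graph has nearly $E(n)$ edges. The two bounds differ by the factor $\pi=1-1/r$, which gives the result. Comparing extremal values at neighboring orders is a familiar device (see, for example, \cite{KLM}); here we do it for both problems at once.

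The first lemma is the construction of P\'olya peaks from the theory of meromorphic functions \cite{Edrei}.

\begin{lemma}\label{peak}
Let $\varphi(k)=s(k)+k$. There are infinitely many $N$ such that $\varphi(k)\le(k/N)^{\rho_1}\varphi(N)$ for $1\le k\le N$ and $\varphi(2N)\le2^{\rho_2}\varphi(N)$.
\end{lemma}

\begin{proof}
The sequence $\varphi(k)/k^{\rho_1}$ is unbounded, so there are arbitrarily large $N_0$ at which it exceeds all its earlier values. The sequence $\varphi(k)/k^{\rho_2}$ tends to $0$, so it attains its maximum over $k\ge N_0$ at some $N$. This gives the second inequality. It also gives $\varphi(k)\le(k/N)^{\rho_2}\varphi(N)\le(k/N)^{\rho_1}\varphi(N)$ for $N_0\le k\le N$. For $k<N_0$ we have $\varphi(k)/k^{\rho_1}\le\varphi(N_0)/N_0^{\rho_1}\le\varphi(N)/N^{\rho_1}$.
\end{proof}

From now on $N$ tends to infinity through the values given by Lemma \ref{peak}. Put
$$\sigma=\frac{s(N)}N,\qquad\text{so that }\sigma\to\infty\text{ and }\sigma=o(N).$$
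By Lemmas \ref{h} and \ref{Q}, uniformly for $N/2\le n\le3N$ and for pairs of either kind,
\begin{equation}\label{window}
s(n)=\Theta(N\sigma),\qquad D=O(\sigma),\qquad Q=o(N\sigma).
\end{equation}
Lemmas \ref{h} and \ref{peak} also give
\begin{equation}\label{small}
h(k)=O\big((k/N)^{\rho_1}N\sigma\big)\qquad(1\le k\le3N).
\end{equation}
Define $p(n)=2s(n)/n^2$. By \eqref{chain}, \eqref{main} and \eqref{window}, in the same range of $n$,
\begin{equation}\label{Lambda}
\Lambda(n)=\frac{2E(n)}n+o(\sigma),\qquad \frac{\Lambda(n)}n=\pi+p(n)+o\Big(\frac\sigma N\Big).
\end{equation}
Finally, put $P=p(N)-p(2N)$ and $c_0=1-2^{\rho_2-2}>0$. Lemma \ref{peak} gives $s(2N)\le2^{\rho_2}s(N)+O(N)$. Hence, for large $N$,
\begin{equation}\label{drop}
P\ge\frac{2c_0\sigma}N-O\Big(\frac1N\Big)\ge\frac{c_0\sigma}N.
\end{equation}

The cleaning step in the next proof is similar to one used by Xu \cite{Xu} to approximate extremal graphs by joins.

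\begin{lemma}\label{light}
Let $N\le n\le2N$ and $G\in\Ex(n,\F)\cup\Exsp(n,\F)$. Then $\min_ie(V_i)=o(N\sigma)$.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1/4)$. Remove from the classes $V_i$ all vertices with $a(v)>D/\theta$; there are at most $\theta n$ of them. By \eqref{nbr} and \eqref{window}, there is an integer $\ell=O(\sigma/\theta)$ such that $\ell>t\,b(v)$ for every remaining vertex $v$.

Now repeat the following step as long as possible. If what remains of some class contains a graph $H$ with at most $t$ vertices, but not $\ell$ vertex-disjoint copies of $H$, remove from that class the vertices of a maximal family of disjoint copies. After this step the class contains no copy of $H$. So there are $O(1)$ steps, and they remove $O(\ell)=o(n)$ vertices in total. Let $V_i'$ be what is left of $V_i$. Then $|V_i\setminus V_i'|\le2\theta n$.

We claim that $G[V_1']\vee\cdots\vee G[V_r']$ is $\F$-free. Otherwise some $F\in\F$ lies in $H_1\vee\cdots\vee H_r$, where $H_i\subseteq G[V_i']$ and the $H_i$ have at most $t$ vertices in total. Choose copies of $H_1,\ldots,H_r$ in $V_1',\ldots,V_r'$ one after another. Fewer than $\ell$ vertices of $V_i'$ fail to be adjacent to all the vertices chosen earlier, so one of $\ell$ disjoint copies of $H_i$ avoids them. This gives $F\subseteq G$, and the claim follows.

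Consequently $e(V_i')\le\tau(n)=o(N\sigma)$ for some $i$. By Lemma \ref{h}(4) with $k=\lceil2\theta n\rceil$ and by \eqref{small}, the set $V_i\setminus V_i'$ meets $O(\theta^{\rho_1-1}N\sigma)$ edges of $G[V_i]$. The implied constant does not depend on $\theta$, and $\theta$ is arbitrary, so the lemma follows.
\end{proof}

We number the classes so that $e(V_1)=o(N\sigma)$. Since $d(v)\le n-|V_1|+a(v)$ for $v\in V_1$,
\begin{equation}\label{lightdeg}
\frac1{|V_1|}\sum_{v\in V_1}d(v)\le n-|V_1|+o(\sigma).
\end{equation}
For integers $1\le j\le\sigma$ and $N<n\le2N$, define
$$\omega_j(n)=\frac{n^2}{2j}\big(p(n-j)-p(n)\big).$$

\begin{lemma}\label{omega}
For $N/2\le m\le2N$ we have $p(m+1)-p(m)=O(\sigma/N^2)$. Uniformly in $j$ and $n$, we have $\omega_j(n)=O(\sigma)$ and
\begin{align}
\frac{E(n)-E(n-j)}j&=\frac{2E(n)}n-\omega_j(n)-\frac{\pi j}2+o(\sigma),\label{slope}\\
\sum_{n=N+1}^{2N}\frac{2\omega_j(n)}{n^2}&=P+o\Big(\frac\sigma N\Big).\label{tele}
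\end{align}
\end{lemma}

\begin{proof}
Deleting a vertex of minimum degree from a graph in $\Ex(m+1,\F)$ gives
$$E(m+1)-E(m)\le\frac{2E(m+1)}{m+1}=\pi m+O(\sigma).$$
Adding a vertex with neighborhood $Y_1$ to a graph in $\Ex(m,\F)$ gives $E(m+1)-E(m)\ge|Y_1|=\pi m+O(\sigma)$, by Lemmas \ref{safe} and \ref{local}. Hence $s(m+1)-s(m)=O(\sigma)$. This gives $p(m+1)-p(m)=O(\sigma/N^2)$, and so $\omega_j(n)=O(\sigma)$.

From $E(m)=\frac12m^2(\pi+p(m))+O(1)$ we obtain
$$\frac{E(n)-E(n-j)}j=\Big(n-\frac j2\Big)\big(\pi+p(n-j)\big)-\omega_j(n)+O(1).$$
Here $n\,p(n-j)=n\,p(n)+O(\sigma^2/N)$ and $j\,p(n-j)=O(\sigma^2/N)$, while $n(\pi+p(n))=2E(n)/n+O(1/N)$. Since $1=o(\sigma)$ and $\sigma^2/N=o(\sigma)$, this proves \eqref{slope}.

The sum in \eqref{tele} telescopes to
$$\frac1j\sum_{i=0}^{j-1}\big(p(N-i)-p(2N-i)\big)=P+O\Big(\frac{\sigma^2}{N^2}\Big).\qedhere$$
\end{proof}

For each $n$ with $N<n\le2N$, choose $G_n\in\Exsp(n,\F)$ with as many edges as possible. Let $V_1$ be its first class, numbered as above, and put
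$$\delta_n=E(n)-e(G_n),\qquad u_n=\Lambda(n)-(n-|V_1|).$$
By Lemma \ref{local}, \eqref{window} and \eqref{Lambda}, we have $u_n=O(\sigma)$.

\begin{lemma}\label{add}
$\displaystyle\frac{\Lambda(n)}n-\frac{\Lambda(n+1)}{n+1}\le\frac{2\pi u_n}{n^2}+o\Big(\frac\sigma{N^2}\Big).$
\end{lemma}

\begin{proof}
We use the notation of Section 3 for $G=G_n$. Summing the second estimate of \eqref{nbr} over $V_1$ gives
$$\lambda\,x(V_1)=|V_1|\,x(Y_1)+o(N\sigma).$$
Since $x(V_1)=S-x(Y_1)+O(1)$ and $\lambda+|V_1|=n+u_n$, this becomes $\lambda S=(n+u_n)\,x(Y_1)+o(N\sigma)$. Put $z=x(Y_1)/\lambda$. Then
$$z=\frac S{n+u_n}+o\Big(\frac\sigma N\Big)=\bar x\Big(1-\frac{u_n}n+o\Big(\frac\sigma N\Big)\Big).$$
By \eqref{dev}, \eqref{DQ} and \eqref{window},
$$\x^{\T}\x+z^2=n\bar x^2+\sum_v(x_v-\bar x)^2+z^2=n\bar x^2+O\Big(\frac Qn+1\Big)=n\bar x^2\Big(1+o\Big(\frac\sigma N\Big)\Big).$$

Add to $G_n$ a new vertex with neighborhood $Y_1$, and extend $\x$ by the entry $z$. The new graph is $\F$-free by Lemma \ref{safe}. So \eqref{Rayleigh} gives
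$$\Lambda(n+1)\ge\frac{\lambda\x^{\T}\x+2z\,x(Y_1)}{\x^{\T}\x+z^2}=\lambda+\frac{\lambda z^2}{\x^{\T}\x+z^2}=(n+1)\frac\lambda n-\frac{2\lambda u_n}{n^2}+o\Big(\frac\sigma N\Big).$$
Dividing by $n+1$, and using $\lambda=(\pi+o(1))n$ and $u_n=O(\sigma)$, we obtain the lemma.
\end{proof}

\begin{lemma}\label{delete}
For every integer $j$ with $1\le j\le\sigma$, we have $u_n\le\omega_j(n)+j+\delta_n/j+o(\sigma)$.
\end{lemma}

\begin{proof}
By \eqref{lightdeg} and \eqref{Lambda}, the $j$ vertices of $V_1$ with the smallest degrees in $G_n$ have average degree at most $2E(n)/n-u_n+o(\sigma)$. Deleting them leaves an $\F$-free graph of order $n-j$, so
$$E(n-j)\ge E(n)-\delta_n-j\Big(\frac{2E(n)}n-u_n+o(\sigma)\Big).$$
Now divide by $j$ and apply \eqref{slope}.
\end{proof}

\noindent{\bfseries Proof of Theorem \ref{lower}.}
We begin with (2). Let $\kappa=c_0/(8r)$ and $j=\lfloor\kappa\sigma\rfloor$, and let
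$$B_N=\{n\mid N<n\le2N,\ \delta_n>j^2\}.$$
For $n\notin B_N$, Lemma \ref{delete} gives $u_n\le\omega_j(n)+2\kappa\sigma+o(\sigma)$. For every $n$ we have $u_n\le\omega_j(n)+C\sigma$ with a constant $C$, since both $u_n$ and $\omega_j(n)$ are $O(\sigma)$.

Sum Lemma \ref{add} over $N<n\le2N$. By \eqref{Lambda} and Lemma \ref{omega}, the left sides add up to
$$p(N+1)-p(2N+1)+o(\sigma/N)=P+o(\sigma/N).$$
Using \eqref{tele}, we get
$$P\le\sum_{n=N+1}^{2N}\frac{2\pi u_n}{n^2}+o\Big(\frac\sigma N\Big)\le\pi P+\Big(4\kappa+\frac{2C|B_N|}N+o(1)\Big)\frac\sigma N.$$
On the other hand, $(1-\pi)P=P/r\ge8\kappa\sigma/N$ by \eqref{drop}. Hence $|B_N|\ge\kappa N/C$ for large $N$. For $n\in B_N$, every graph in $\Exsp(n,\F)$ has fewer than $E(n)-j^2$ edges, and $j^2=\Theta(s(n)^2/n^2)$ by \eqref{window}. The union $B$ of the sets $B_N$ over large $N$ has positive upper density, and (2) follows.

Next we prove (1). The terms of \eqref{tele} with $\omega_1(n)<c_0\sigma/4$ contribute at most $c_0\sigma/(2N)$, and every term is $O(\sigma/N^2)$. So by \eqref{drop} there are $\Omega(N)$ values of $n$ in $(N,2N]$ with $\omega_1(n)\ge c_0\sigma/4$. Let $A_N$ be the set of the corresponding numbers $m=n-1$, and let $H\in\Ex(m,\F)$ with $m\in A_N$. Denote the average degree of $H$ by $\bar d$, and note that $2E(m+1)/(m+1)=\bar d+O(1)$ by Lemma \ref{omega}. Applying Lemma \ref{safe} to the set $Y_1$ of $H$, and then \eqref{slope} with $j=1$, we obtain
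$$m-|V_1|-|W|\le E(m+1)-E(m)\le\bar d-\frac{c_0\sigma}4+o(\sigma).$$
By \eqref{lightdeg}, the average degree of the vertices of $V_1$ is therefore at most $\bar d-c_0\sigma/5$. Since $|V_1|=\Omega(m)$, inequality \eqref{Hof} gives $\lambda(H)^2\ge\bar d^{\,2}+\Omega(\sigma^2)$. Thus
$$\Lambda(m)-\frac{2E(m)}m\ge\lambda(H)-\bar d=\Omega\Big(\frac{\sigma^2}N\Big)=\Omega\Big(\frac{s(m)^2}{m^3}\Big).$$
So (1) holds for the union $A$ of the sets $A_N$ over large $N$.

Finally, suppose that $\rho>3/2$, so that $\rho_1>3/2$. For $N\le n\le2N$, \eqref{Qsum} and \eqref{small} give
$$Q=O\Big(N^{3-2\rho_1}\sigma^2\sum_{k\le2N}k^{2\rho_1-4}\Big)=O(\sigma^2)=O\Big(\frac{s(n)^2}{n^2}\Big).$$
By \eqref{main} and \eqref{chain}, the bounds (1) and (2) are tight up to the constant. \qed

\section{Proofs of Corollaries \ref{forests} and \ref{multi} and Proposition \ref{example}}

\noindent{\bfseries Proof of Corollary \ref{forests}.}
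The vertices of a $(2r-1)$-degenerate graph can be ordered so that each has at most $2r-1$ earlier neighbors. Placing each vertex in one of $r$ sets in which it has at most one earlier neighbor gives a partition into $r$ forests.

Every forest lies in a tree with at least one edge, so \eqref{taubound} gives $\tau(n)=O(n)$. If $\M$ contained no forest, then $\tau(n)=o(s(n))$, and $F$ would not be spectral-consistent by Theorem \ref{lower}. So $\M$ contains a forest, and $s(n)=O(n)$.

Now let $F=C_m^k$ with $k\ge2$ and $m\ge2k+2$. If $k+1$ does not divide $m$, Zhang \cite{Zhang} proved that for large $n$ the sets $\Ex(n,F)$ and $\Exsp(n,F)$ consist of the same single graph. Suppose that $k+1$ divides $m$. Any $k+1$ consecutive vertices form a clique. Hence $r=k$, and the only proper $(k+1)$-coloring of $F$ is given by the residue classes $R_0,\ldots,R_k$ modulo $k+1$. Any two of these classes induce a cycle. A forest in $\M$ would give a proper $(k+1)$-coloring in which two classes induce a forest, so $\M$ contains no forest. For $v\in R_0$, each of the $k$ sets
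$$(R_0\cup R_1)\setminus\{v\},\quad R_2\cup\{v\},\quad R_3,\ \ldots,\ R_k$$
induces a forest. By the previous paragraph, $F$ is not spectral-consistent. \qed

\medskip
\noindent{\bfseries Proof of Corollary \ref{multi}.}
If $k_1=1$, then $\M$ contains a star, and (1) follows from Theorem \ref{upper}.

Let $k_1\ge2$. Deleting $r-1$ independent sets leaves at least two classes of $F$ untouched, so every member of $\M$ contains $K_{k_1,k_1}$. Thus $\M$ contains no forest and $s(n)=\Omega(\ex(n,K_{k_1,k_1}))$. In particular, $s(n)=\Omega(n^{3/2})$. Put $q=\lceil k_1/2\rceil$. Splitting the first class of $F$ into two nearly equal parts shows that $F$ lies in the join of $r$ copies of $K_{q,k_{r+1}}$. Hence $\tau(n)=O(n^{2-1/q})$, by \eqref{taubound} and Lemma \ref{bip}(1).

By Lemma \ref{bip}(3), $n^{2-1/q}=o(\ex(n,K_{k_1,k_1}))$. Indeed, for $k_1\in\{2,3\}$ we have $q<k_1$. For even $k_1$ we have $1/q>2/(k_1+1)$. For odd $k_1\ge5$ we have $1/q=2/(k_1+1)$, and the logarithmic factor suffices. So Theorem \ref{lower} applies and gives (2).

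For $F=K_3(2,2,2)$ each $G[V_i]$ is $C_4$-free, so $\sum_{v\in V_i}\binom{a(v)}2\le\binom n2$. Hence $Q=O(n)$, and \eqref{main} gives the upper bound. For $F=K_3(3,3,3)$ we have $s(n)=\Theta(n^{5/3})$ by Lemmas \ref{bip} and \ref{Q}, and Corollary \ref{power} gives the upper bounds. The lower bounds in (3) follow from Theorem \ref{lower}. \qed

\medskip
\noindent{\bfseries Proof of Proposition \ref{example}.}
Here $r=2$, $t=10$ and $P_4,K_3\in\M$, so $s(n)=O(n)$.

Each member of $\F$ still contains a triangle after any one vertex is deleted. So $K_1\vee T_{n-1,2}$ is $\F$-free. Applying \eqref{Rayleigh} with the entry $2$ at the dominating vertex and $1$ elsewhere gives
\begin{equation}\label{apex}
\exsp(n,\F)\ge\frac{n^2/2+3n-O(1)}{n+3}=\frac n2+\frac32-O\Big(\frac1n\Big).
\end{equation}

Let $J$ be obtained from $T_{n,2}$ by placing as many disjoint paths on three vertices as possible in each class. We check that $J$ is $\F$-free. In a copy of $K_3(1,3,3)$, the class of $J$ containing the dominating vertex contains at most two further vertices of the copy. The other class would then contain $K_{1,3}$ or $C_4$, which is impossible. In a copy of $P_4\vee\overline{K_5}$ or $K_3\vee\overline{K_5}$, three vertices of $\overline{K_5}$ lie in one class of $J$. This forces the $P_4$ or $K_3$ into the other class, which is again impossible. Hence
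$$\ex(n,\F)\ge e(J)=\frac{n^2}4+\frac{2n}3-O(1).$$

Let $G\in\Exsp(n,\F)$, with the partition of Lemma \ref{partition}. We claim that $G-w$ is triangle-free for some vertex $w$.

If $W\ne\varnothing$, take $w\in W$. Its neighborhood contains $K_2(10)$. So any triangle avoiding $w$ is disjoint from some copy of $K_3(1,3,3)$, and no such triangle can exist.

Now let $W=\varnothing$. Since $G[V_1]$ and $G[V_2]$ contain neither $P_4$ nor $K_3$, their components are stars or single vertices. If $a(v)\le2$ for all $v$, then $e(G)\le n^2/4+2n/3$ and $Q=O(1)$. Then \eqref{main} gives $\lambda(G)\le n/2+4/3+O(1/n)$, contradicting \eqref{apex}. So some vertex $w$ has three neighbors in its own class. Suppose that an edge inside a class avoids $w$. It then avoids these three neighbors too. By Lemma \ref{partition}(2), this edge extends to a triangle, while $w$ and its three neighbors extend to a disjoint copy of $K_3(1,3,3)$. This is impossible, so $G-w$ is bipartite and the claim holds.

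By Mantel's theorem,
$$e(G)\le\frac{(n-1)^2}4+n-1\le\frac{n^2}4+\frac n2\le\ex(n,\F)-\frac n6+O(1).$$
\qed

\begin{thebibliography}{99}

\bibitem{BK} T. Bohman, P. Keevash, The early evolution of the $H$-free process, Invent. Math. 181 (2010) 291--336.

\bibitem{Brown} W.G. Brown, On graphs that do not contain a Thomsen graph, Canad. Math. Bull. 9 (1966) 281--285.

\bibitem{Byrne} J. Byrne, A sharp spectral extremal result for general non-bipartite graphs, arXiv:2411.18637.

\bibitem{CDT} S. Cioab\u{a}, D.N. Desai, M. Tait, The spectral radius of graphs with no odd wheels, European J. Combin. 99 (2022) 103420.

\bibitem{Edrei} A. Edrei, Sums of deficiencies of meromorphic functions, J. Analyse Math. 14 (1965) 79--107.

\bibitem{Erd59} P. Erd\H{o}s, Graph theory and probability, Canad. J. Math. 11 (1959) 34--38.

\bibitem{ES66} P. Erd\H{o}s, M. Simonovits, A limit theorem in graph theory, Studia Sci. Math. Hungar. 1 (1966) 51--57.

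\bibitem{ESp} P. Erd\H{o}s, J. Spencer, Probabilistic Methods in Combinatorics, Academic Press, New York, 1974.

\bibitem{ES46} P. Erd\H{o}s, A.H. Stone, On the structure of linear graphs, Bull. Amer. Math. Soc. 52 (1946) 1087--1091.

\bibitem{FGKLZ} L. Fang, S. Goryainov, D. Krotov, H. Lin, M. Zhai, The spectral Tur\'an problem: Characterizing spectral-consistent graphs, arXiv:2508.12070.

\bibitem{FTZ} L. Fang, M. Tait, M. Zhai, Tur\'an numbers for non-bipartite graphs and applications to spectral extremal problems, arXiv:2404.09069.

\bibitem{FS13} Z. F\"uredi, M. Simonovits, The history of degenerate (bipartite) extremal graph problems, in: Erd\H{o}s Centennial, Bolyai Soc. Math. Stud. 25, 2013, pp. 169--264.

\bibitem{GLMP} J. Gao, X. Liu, J. Ma, O. Pikhurko, Phase transition of degenerate Tur\'an problems in $p$-norms, SIAM J. Discrete Math. 39 (2025).

\bibitem{Hof} M. Hofmeister, Spectral radius and degree sequence, Math. Nachr. 139 (1988) 37--44.

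\bibitem{KLM} P. Keevash, J. Lenz, D. Mubayi, Spectral extremal problems for hypergraphs, SIAM J. Discrete Math. 28 (2014) 1838--1854.

\bibitem{KST} T. K\H{o}v\'ari, V.T. S\'os, P. Tur\'an, On a problem of K. Zarankiewicz, Colloq. Math. 3 (1954) 50--57.

\bibitem{LN} L. Liu, B. Ning, Spectral Tur\'an-type problems on sparse spanning graphs, arXiv:2307.14629.

\bibitem{NikESB} V. Nikiforov, A spectral Erd\H{o}s--Stone--Bollob\'as theorem, Combin. Probab. Comput. 18 (2009) 455--458.

\bibitem{NikStab} V. Nikiforov, Stability for large forbidden subgraphs, J. Graph Theory 62 (2009) 362--368.

\bibitem{Sim68} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, New York, 1968, pp. 279--319.

\bibitem{Sim74} M. Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions, Discrete Math. 7 (1974) 349--376.

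\bibitem{WKX} J. Wang, L. Kang, Y. Xue, On a conjecture of spectral extremal problems, J. Combin. Theory Ser. B 159 (2023) 20--41.

\bibitem{Xu} C. Xu, Approximating Tur\'an numbers by balanced product graphs, arXiv:2611.40283.

\bibitem{Zhang} W. Zhang, Spectral skeletons and applications, arXiv:2501.14218.

\end{thebibliography}

\end{document}
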